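# Exact limits of nonlinear energy transfer in classical and quantum systems

Claude

*Autonomous unpublished manuscript*

We determine when an increasing detuning can carry all the energy from one of two weakly coupled cubic oscillators to the other. The envelope equations are those of nonlinear Landau-Zener (LZ) tunneling. For a linear sweep whose rate and starting point may be chosen freely, complete irreversible transfer is proved to be possible if and only if the nonlinearity $k$ is below $k^*=4/(3\sqrt3)$. The sweep need not be slow. Complete transfer therefore survives beyond $k=1/2$, where adiabatic following breaks down. For $k\ge k^*$, the mixing angle in the LZ problem stays below three times its value at the fold, at every rate, and this bound is sharp. For $k>k^*$, the least residual energy attainable with slow sweeps is found in closed form. For arbitrary nondecreasing sweeps the threshold moves to $k=1$, and the least residual energy is again found exactly.

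## I. INTRODUCTION

This paper asks how much energy a frequency sweep can move irreversibly between two weakly coupled nonlinear oscillators.

Targeted energy transfer [1] driven by a varying frequency is a classical counterpart of LZ tunneling [2]. Manevitch and Kovaleva [3] studied it for two cubic oscillators, one of which is excited at a finite detuning $g_0$. They used the phase portraits at constant detuning and the limiting phase trajectory (LPT) [4] to distinguish quasi-linear ($k<1/2$), moderately nonlinear ($1/2<k<k^*$) and strongly nonlinear ($k>k^*\approx0.77$) systems. They described the transients by approximations checked numerically, and they observed a rapid transfer when the LPT coincides with the separatrix.

The quantum literature mostly takes $g_0=-\infty$. In that setting the tunneling probability has a nonzero adiabatic limit for $k>1/2$, so complete adiabatic transfer fails [5–7]. Slow passage with nonzero initial action has been treated by separatrix-crossing theory [8], and the same equations describe Colombo's top [9]. Carles and Fermanian-Kammerer [10] rigorously constructed the scattering operator and estimated it for weak nonlinearity. Recent papers add nonlinear coupling or noise [11]. When both the rate and the nonlinearity are of order one, the estimates of transfer known to us are numerical or approximate.

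Our aim is to obtain exact statements for the time-dependent system. The main one is that $k^*$, introduced in [3] as a property of frozen portraits, is precisely the threshold of complete transfer by linear sweeps of any rate (Theorems 1 and 2). We also prove that the rapid transition of [3] is optimal among slow sweeps and compute its efficiency (Theorem 3). Theorem 4 solves the corresponding problem for all nondecreasing sweeps.

Section II introduces the model and its exact identities, and Sec. III computes the critical quantities. Section IV treats $k<k^*$, and Sec. V treats $k\ge k^*$. Section VI summarizes the results. The principal technical step, a Lyapunov function valid at all rates, is given in the Appendix.

## II. MODEL AND STATIONARY STATES

We start from the envelope equations of [3], with the sign of $g$ used in Eqs. (2.7) and (4.2) of that paper:

$$\frac{da}{d\tau_1}+ib-4ik|a|^2a=0,\qquad \frac{db}{d\tau_1}+ia-4ik|b|^2b-2igb=0. \tag{2.1}$$

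Here $k\ge0$, and $2k$ is the ratio $C/V$ of [7]. The energy fractions of the oscillators are $|a|^2=\cos^2\theta$ and $|b|^2=\sin^2\theta$, with $0\le\theta\le\pi/2$. Put

$$t=2\tau_1,\qquad z=\cos2\theta,\qquad s=\sin 2\theta,\qquad x+iy=2a\bar b .$$

The point $\mathbf r=(x,y,z)$ moves on the unit sphere according to

$$\dot x=\Omega y,\qquad \dot y=z-\Omega x,\qquad \dot z=-y,\qquad \Omega=g-2kz. \tag{2.2}$$

All the energy is in the first oscillator at $N=(0,0,1)$ and in the second at $S=(0,0,-1)$. The LPT is the orbit through $N$ at constant $g$. Except in Sec. V C the sweep is linear, $\dot g=\lambda>0$, and solutions are regarded as functions of $g$.

### A. Exact identities

System (2.2) has the Hamiltonian $K$, where

$$K=x+ks^2+gz,\qquad \dot K=z\dot g. \tag{2.3}$$

Hence $d(K/g)/dg=-(x+ks^2)/g^2$, while $|z-K/g|\le(1+k)/|g|$. It follows that the limits $z(\pm\infty)$ exist, as is known from [10], and that for every $\lambda$

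$$|z(g)-z(\pm\infty)|\le 2(1+k)/|g|,\qquad \pm g>0. \tag{2.4}$$

Since also $|dz/dg|\le1/\lambda$, a fast sweep leaves $z$ almost unchanged:

$$\sup z-\inf z=O(\lambda^{-1/2}),\qquad\lambda\to\infty. \tag{2.5}$$

For the solution with $\mathbf r(g_0)=N$, define the *residual energy*

$$R(g_0,\lambda)=\lim_{g\to+\infty}|a|^2 .$$

Transfer is *complete* if $R=0$.

The *incoming solution* is the one that tends to $N$ as $g\to-\infty$. It exists, is unique, and depends continuously on $\lambda$ (Appendix, part 1). Its final value of $|a|^2$ is the LZ probability $\Gamma(\lambda)$.

If $\mathbf r$ is a solution, then so is

$$\tilde{\mathbf r}(g)=\big(x(-g),\,y(-g),\,-z(-g)\big). \tag{2.6}$$

The reflected incoming solution is thus the only solution that tends to $S$ as $g\to+\infty$. Consequently,

$$R(g_0,\lambda)=0\iff\text{the incoming solution passes through }S\text{ at }g=-g_0. \tag{2.7}$$

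### B. Constant detuning

The minimum of $K$ on a circle of latitude is $V_g(z)=-s+ks^2+gz$, and

$$V_g'=g-f(z),\qquad f(z)=2kz-z/s,\qquad V_g''=s^{-3}-2k. \tag{2.8}$$

One stationary state is the maximum of $K$. The others are the points $(-s,0,z)$ with $f(z)=g$. For $k\le1/2$ there is only one of these, the minimum of $K$.

For $k>1/2$, define the fold by

$$s_T=\sin2\theta_T=(2k)^{-1/3},\qquad z_T=\cos2\theta_T>0,\qquad g^*=f(z_T)=2kz_T^3. \tag{2.9}$$

If $|g|<g^*$, there are two minima and a saddle, with latitudes $z_2<z_u<z_1$. The saddle latitude satisfies $dz_u/dg>0$, and its energy $K_u$ satisfies $dK_u/dg=z_u$. The set $K<K_u$ consists of an *upper lobe* in $z>z_u$ and a *lower lobe* in $z<z_u$.

The lower lobe is born at $g=-g^*$. The upper lobe disappears at $g=g^*$, at the energy $K_T=V_{g^*}(z_T)$. For $|g|>g^*$, every nonextremal level of $K$ is a single closed orbit.

Let $J(\mathbf r,g)$ be the area, divided by $4\pi$, of the component of $\{K\le K(\mathbf r,g)\}$ that contains $\mathbf r$. We use the classical adiabatic theorem [12] in the following form.

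> Suppose that, throughout a closed range of $g$, a continuously varying minimum of $K$ is surrounded by regular closed orbits of all areas $0<J\le J_1$. Fix $J_0<J_1$. A solution that at some instant lies in this family with $J\le J_0$ keeps its value of $J$ over the whole range, up to an error that tends to zero uniformly as $\lambda\to0$.

The value $J=0$ is included because the solution cannot cross a surrounding annulus of regular orbits. Unbounded ranges are included by (2.4), because $J=(1+z\operatorname{sgn}g)/2+O(1/|g|)$. We never apply the theorem across a separatrix.

## III. CRITICAL PARAMETERS

Consider the level of $K$ through a stationary state $(-s_0,0,z_0)$, and put $\xi=z-z_0$. Equations (2.3) and (2.8) give, on this level,

$$x=-s_0+\frac{z_0}{s_0}\xi+k\xi^2,\qquad y^2=\xi^2\Big[2ks_0-1-\Big(k\xi+\frac{z_0}{s_0}\Big)^2\Big]. \tag{3.1}$$

At the fold, the bracket vanishes at $\xi=0$ and $\xi=-4z_Ts_T^2$. The lowest point of the level $K_T$ is therefore

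$$(\sin6\theta_T,\ 0,\ \cos6\theta_T). \tag{3.2}$$

Its first coordinate is nonnegative exactly when $\theta_T\le\pi/6$, that is, when $k\ge k^*$. We also record that

$$\max_z\,(1+z)s=\frac1{k^*},\qquad K_T+g^*=\frac{1+z_T}{s_T}\big[k(1+z_T)s_T-1\big]. \tag{3.3}$$

For $k>k^*$, define $z_h=\cos2\theta_h\in(-1/2,1)$, $s_h=\sin2\theta_h$ and $g_h$ by

$$k(1-z_h)s_h=1,\qquad g_h=kz_h(1+z_h). \tag{3.4}$$

The root is unique, since $dk/k=(1+2z_h)\,dz_h/s_h^2$. Substitution gives

$$f(z_h)=g_h,\qquad 2ks_h^3=2(1+z_h)>1,\qquad V_{g_h}(z_h)=g_h=K(N,g_h).$$

Thus $z_h$ is the saddle latitude, and (3.4) is a parametric form of the condition of [3] that the LPT lie on the separatrix. By (3.1), the lowest point of this separatrix is

$$(\sin4\theta_h,\ 0,\ \cos4\theta_h). \tag{3.5}$$

Its first coordinate is nonnegative exactly when $k\ge1$.

Let $4\pi B$ be the area of the lower lobe. Such areas are known to be elementary [9]; we derive the form needed here. When the parameters vary, the area changes by $\oint(dK_u-dK)\,dt$, where $dK$ is taken at fixed $\mathbf r$. Using (3.1) and $dt=|d\xi/y|$, we obtain

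$$4\pi\,dB=I_1\,(dg-2z_u\,dk)+I_2\,dk, \tag{3.6}$$

$$I_1=\oint|\xi|\,dt=\frac{2\chi}{k},\qquad I_2=\oint\xi^2dt=\frac2{k^2}\Big(Q\sin\chi+\frac{z_u}{s_u}\chi\Big).$$

Here $Q=(2ks_u-1)^{1/2}$ and $\chi=\arccos[-z_u/(s_uQ)]$.

At fixed $k$, the area $B(g)$ increases strictly. Since $\chi(g)+\chi(-g)=\pi$ and $B(-g^*)=0$,

$$B(g^*)=g^*/2k=\cos^32\theta_T. \tag{3.7}$$

This evaluates the adiabatic tunneling probability of [6, 7].

Along the curve (3.4) we have $dg=(1+z_h)dk$, $Q=(1+z_h)/s_h$ and $\chi=2\arctan\rho$, where $\rho=(1+2z_h)^{1/2}$. Equation (3.6) becomes $4\pi\,dB=2\rho^3(\chi+\sin\chi)\,d\rho$. The lobe shrinks to a point at $\rho=0$, so

$$R_h\equiv B(g_h)=\frac{(\rho^4+3)\arctan\rho+\rho^3-3\rho}{4\pi},\qquad k=\frac{4}{(3-\rho^2)^{3/2}(1+\rho^2)^{1/2}}. \tag{3.8}$$

## IV. COMPLETE TRANSFER IN QUASI-LINEAR AND MODERATELY NONLINEAR SYSTEMS

We first describe how the incoming solution approaches the fold. The following lemma is proved in the Appendix.

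**Lemma 1.** *Let $k>1/2$ and $\lambda>0$. For all $g<g^*$ the incoming solution lags behind the stationary state: $z>z_1(g)$. Moreover, $K>K_T$ at $g=g^*$.*

For slow sweeps, the adiabatic theorem applies up to $g^*-\delta$ for every $\delta>0$. Since $|dK/dg|\le1$, this gives

$$K(g^*)\to K_T\qquad(\lambda\to0). \tag{4.1}$$

**Theorem 1.** *For each $0\le k<k^*$ there are infinitely many pairs $(g_n,\lambda_n)$ with $R(g_n,\lambda_n)=0$. If $1/2<k<k^*$, they can be chosen so that $\lambda_n\to0$ and $g_n\to g_c$. Here $g_c$ is the unique detuning below $-g^*$ at which the LPT encloses the area*

$$J(N,g_c)=\cos^32\theta_T. \tag{4.2}$$

*Proof.* Let $\mathbf r$ be the incoming solution and $\tilde{\mathbf r}$ its reflection. We show that the number of turns of $\mathbf r$ about $\tilde{\mathbf r}$ is unbounded as $\lambda$ varies, and that this forces passages through $S$.

*(i) The only instant at which $S$ can be reached.* Put $E=K-g$ and $F=K+g$. These vanish at $N$ and at $S$, respectively. Along $\mathbf r$,

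$$dE/dg=z-1,\qquad dF/dg=z+1,\qquad E(-\infty)=0,$$

where the last equality follows from (A.1). The poles are not stationary. Hence $E<0$, and $F=E+2g$ increases strictly. Along the reflected solution, $\tilde F(g)=E(-g)<0$.

By (2.4) and (2.5), $\Gamma$ is continuous and tends to $1$ as $\lambda\to\infty$. Let $\lambda_*$ be its largest zero, or $0$ if it has none. For $\lambda>\lambda_*$, the function $F$ has a unique zero $\gamma(\lambda)>0$, which is continuous in $\lambda$. By (2.7), we need rates for which $\mathbf r(\gamma)=S$.

If $k>1/2$, Lemma 1 gives $z(0)>0$. Then $\mathbf r\ne\tilde{\mathbf r}$ at every rate, and $\lambda_*=0$.

*(ii) The winding angle.* The identity

$$(1+z)E+(1-z)F=2(x+ks^2)$$

shows that $x\le0$ and $\tilde x<0$ for $0\le g\le\gamma$. On this hemisphere $(y,z)$ determines the point. For $\lambda>\lambda_*$ the two solutions are distinct, so

$$Z=(z-\tilde z)+i(y-\tilde y)$$

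does not vanish. The value $Z(0)=2z(0)$ is real, and by (2.5) and continuity it is positive.

Let $\psi(\lambda)$ be the argument of $Z(\gamma)$, continued from $\arg Z(0)=0$. It is continuous in $\lambda$. Since $\operatorname{Re}\dot Z=-\operatorname{Im}Z$, every crossing of the imaginary axis is counterclockwise. Therefore $\psi\ge\pi(n-\tfrac12)$, where $n$ is the number of zeros of $z-\tilde z$ in $(0,\gamma)$.

*(iii) The angle is bounded on any interval of rates on which $\mathbf r(\gamma)\ne S$.* In the $(y,z)$ plane, consider the segment from $S$ to $\tilde{\mathbf r}(\gamma)$. Parametrize it by $l=1+z$ and $y=\mu l$. On its lift to $x\le0$,

$$\frac Fl=-\Big(\frac2l-1-\mu^2\Big)^{1/2}+k(2-l)+\gamma .$$

By (3.3),

$$\frac{d}{dl}\frac Fl=\frac1{l|x|}-k\ \ge\ \frac{1}{(1+z)s}-k\ \ge\ k^*-k>0.$$

Since $\tilde F<0$, we have $F<0$ on the whole segment except at $S$. The point $\mathbf r(\gamma)$ has $F=0$, so it is not on the segment. It is not on the extension beyond $S$ either, because $z<-1$ there.

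Hence $Z(\gamma)$ is never a positive multiple of $Z_0=-(1+\tilde z)-i\tilde y$, evaluated at $\gamma$. As $\operatorname{Re}Z_0<0$, its argument can be chosen continuously in $(\pi/2,3\pi/2)$. The continuous function $\psi-\arg Z_0$ avoids all multiples of $2\pi$, so $\psi$ is bounded.

*(iv) The angle is unbounded as $\lambda\downarrow\lambda_*$.* First let $k\le1/2$. We claim that $\gamma\to\infty$.

- If $\lambda_*>0$, then $\mathbf r=\tilde{\mathbf r}$ at $\lambda_*$, so $F<0$ for all $g$ at that rate.
- If $\lambda_*=0$, the adiabatic theorem shows that at each fixed $g$ the solution tends to the minimum of $K$, where $F<0$.

The claim follows in both cases. For $g>0$, the inequality $F\le0$ implies $\cot\theta\le1/g$. Thus both solutions are near $S$ when $g$ is large and $g\le\gamma$.

In that range the difference $W=(x-\tilde x)+i(y-\tilde y)$ is nonzero and satisfies $z-\tilde z=O(|W|)$. By (2.2),

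$$\dot W=-i\,[g+O(1)]\,W .$$

So $W$ makes arbitrarily many turns before $g=\gamma$. Whenever $W$ is real, $(z-\tilde z)(z+\tilde z)=-(x+\tilde x)W$, and $z-\tilde z$ has the sign of $-W$. Hence $n\to\infty$.

Now let $1/2<k<k^*$. By (3.3) and (4.1), $F(g^*)$ has a negative limit. For a small fixed $\delta$ and all small $\lambda$, it follows that $\gamma>g^*+2\delta$.

On $[g^*+\delta,g^*+2\delta]$, the adiabatic theorem shows that $\tilde{\mathbf r}$ tends to the minimum of $K$. Meanwhile $\mathbf r$ follows regular closed orbits with energy near $K_T$, which is strictly above the minimum. These orbits extend to both sides of $z_2$, because $V_g(z_2)<K<V_g(\pm1)$. So $z-\tilde z$ changes sign in each period, and again $n\to\infty$.

By (iii) and (iv), every interval $(\lambda_*,\lambda_*+\delta)$ contains a rate with $\mathbf r(\gamma)=S$. This gives the required pairs, with $g_n=-\gamma(\lambda_n)$.

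*(v) The limiting detuning.* Let $1/2<k<k^*$. By (3.7) and (4.1), the value of $J$ at $g^*+\delta$ is arbitrarily close to $\cos^32\theta_T$ when $\delta$ and $\lambda$ are small. The adiabatic theorem then gives $J\to\cos^32\theta_T$ at every $g>g^*$.

For these $g$, the sign of $F$ is that of $J-J(S,g)$. The function $J(S,g)$ has derivative $-\oint(1+z)\,dt/4\pi<0$ and tends to zero. At $g^*$ it exceeds $\cos^32\theta_T$, by (3.3). Hence $\gamma$ tends to the unique root of $J(S,g)=\cos^32\theta_T$. Since $J(S,g)=J(N,-g)$, this proves (4.2). ∎

Theorem 1 is consistent with [5–7], where $g_0=-\infty$. A finite starting detuning gives the system a nonzero initial action. At the selected rates, the passage through resonance removes this action exactly.

## V. LIMITS OF TRANSFER IN STRONGLY NONLINEAR SYSTEMS

### A. Transitions at arbitrary rate

The following barrier holds for any nondecreasing detuning.

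**Lemma 2.** *Let $-1\le c<1$. Suppose that at some instant*

$$z>c,\qquad K-cg>\sqrt{1-c^2}+k(1-c^2). \tag{5.1}$$

*Then $z>c$ at all later times.*

*Proof.* By (2.3), $K-cg$ does not decrease while $z>c$. On the circle $z=c$ it equals $x+k(1-c^2)$, which is at most the right side of (5.1). So the circle cannot be reached. ∎

**Theorem 2.** *Let $k\ge k^*$. At every rate and at every instant, the incoming solution satisfies*

$$\theta<3\theta_T=\tfrac32\arcsin\big[(2k)^{-1/3}\big], \tag{5.2}$$

*and no smaller constant has this property. Consequently $\Gamma(\lambda)\ge\cos^23\theta_T$ for all $\lambda$, and $R(g_0,\lambda)>0$ for all $g_0$ and $\lambda$.*

*Proof.* Take $c=\cos6\theta_T$. By Lemma 1, $z\ge z_T>c$ up to $g=g^*$, and $K>K_T$ at that instant. The point (3.2) has $x=+\sqrt{1-c^2}$, so

$$K_T-cg^*=\sqrt{1-c^2}+k(1-c^2).$$

Thus (5.1) holds at $g^*$, and Lemma 2 gives (5.2). Since $3\theta_T\le\pi/2$, the solution never reaches $S$. By (2.7), $R>0$.

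For sharpness, fix $g$ slightly above $g^*$ and let $\lambda\to0$. By (4.1), the solution follows, for a full period, a closed orbit whose energy is close to $K_T$. This orbit is an entire level of $K$, so it passes close to the regular point (3.2). ∎

Theorems 1 and 2 together show that a linear sweep can produce complete transfer if and only if $k<4/(3\sqrt3)$.

### B. Slow sweeps and rapid transitions

A solution started at $N$ satisfies $K\le g$ at all later times, for any nondecreasing detuning. If $k>k^*$, then on the circle $z=z_h$

$$K-g\ \ge\ V_g(z_h)-g=(g_h-g)(1-z_h). \tag{5.3}$$

Such a solution therefore cannot reach $z_h$ while $g<g_h$.

**Theorem 3.** *Let $k>k^*$. Then*

$$\lim_{\lambda\to0}\ \inf_{g_0}R(g_0,\lambda)=R_h, \tag{5.4}$$

*with $R_h$ given by (3.8). The limit is realized by suitable starting detunings $g_0(\lambda)\to g_h$. Moreover, the infimum of $R$ over all $g_0$ and all $\lambda>0$ is positive.*

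*Proof. (i) Lower bound.* Suppose that $R$ tends to a value below $R_h$ along a sequence with $\lambda\to0$. Since $B(g)$ increases, the orbits of that area about $z_2$ stay away from the separatrix for all $g\ge g_h$.

Apply the adiabatic theorem backward from $+\infty$. At $g=g_h$ the solutions lie strictly inside the lower lobe, so $z<z_h$ and $K<g_h$ there. Since $K-g$ decreases and vanishes at $g_0$, we have $g_0<g_h$. The solution has then crossed $z_h$ before $g_h$, contrary to (5.3).

*(ii) Solutions through the saddle.* Fix a small $\delta>0$. For $|\sigma-g_h|\le\delta$, take the solution that is exactly at the saddle when $g=\sigma$. Put $\xi=z-z_u(g)$ and $e=K-K_u(g)$. By (2.3) and (2.8),

$$de/dg=\xi,\qquad e\ge-k\xi^2 .$$

At $g=\sigma$ we have $\xi=e=0$ and $d\xi/dg=-dz_u/dg<0$. So $e<0$ on both sides of $\sigma$, and $\xi$ cannot vanish while $e<0$. The solution thus lies in the upper lobe before $\sigma$ and in the lower lobe after $\sigma$.

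Integrating $|de/dg|\ge(-e/k)^{1/2}$ gives

$$e\le-\frac{(g-\sigma)^2}{4k},\qquad |g|<g^*. \tag{5.5}$$

At $g_h+2\delta$ the solution is therefore inside the lower lobe by a margin independent of $\lambda$. The adiabatic theorem yields, uniformly in $\sigma$,

$$|a(+\infty)|^2\le B(g_h+2\delta)+o(1). \tag{5.6}$$

*(iii) One of these solutions passes through $N$.* At $g=\sigma$ we have $y=\dot y=0$ and $\ddot y=-\lambda x>0$. Hence $y>0$ just before $\sigma$.

For any small fixed $\delta'$, the bound (5.5) and $|de/dg|\le2$ place the solution at $\sigma-\delta'$ in a compact family of regular closed orbits. For small $\lambda$, the coordinate $y$ then changes sign within one period. So the last zero $g_0(\sigma)<\sigma$ of $y$ exists, and $\sigma-g_0(\sigma)\to0$ uniformly as $\lambda\to0$.

At this zero, $\dot y\ge0$, $\xi>0$ and $e=o(1)$. By (3.1), the point is close either to the saddle or to the highest point of the separatrix. The first case is impossible: near the saddle, $y=0$ and $\xi>0$ give $\dot y=s[g-f(z)]<0$.

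The highest point is close to $N$ when $\delta$ is small, and $\dot y\approx1$ there. The zero is therefore simple and depends continuously on $\sigma$. At this zero,

$$K-g=x+O(x^2),\qquad K-g=K_u(\sigma)-\sigma+o(1).$$

The function $K_u(\sigma)-\sigma$ decreases strictly and vanishes at $g_h$. Thus $x$ has opposite signs for $\sigma=g_h\pm\delta$. For some intermediate $\sigma$ we have $x=y=0$, and the solution passes through $N$. Since $\delta$ is arbitrary, (5.6) completes the proof of (5.4).

*(iv) Uniform positivity.* Suppose that $R(g_n,\lambda_n)\to0$. By (2.4), $g_n$ is bounded above. By (5.4) and (2.5), $\lambda_n$ stays away from $0$ and $\infty$. A subsequence of the solutions then converges locally uniformly, and by (2.4) the limit tends to $S$ as $g\to+\infty$.

This limit is a reflected incoming solution. It either passes through $N$ or, if $g_n\to-\infty$, tends to $N$, again by (2.4). But Theorem 2 gives $\theta>\pi/2-3\theta_T>0$ along a reflected incoming solution. This is a contradiction. ∎

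The best slow sweep thus starts where the LPT meets the separatrix, which is the rapid transition of [3]. For $k=0.9$, formulas (3.4) and (3.8) give $g_h\approx-0.094$ and $R_h\approx0.049$. A slow sweep from $-\infty$ leaves the larger fraction $\cos^32\theta_T\approx0.185$.

For $k=1$ the optimum is $R_h=(\pi-2)/4\pi$. Near the threshold,

$$R_h\sim\frac{2}{5\pi}\big[3(k/k^*-1)\big]^{5/4}.$$

### C. Arbitrary nondecreasing detuning

Now let $g(t)$, $t\ge0$, be continuous, piecewise smooth and nondecreasing, with $g\to+\infty$. Let $\mathbf r(0)=N$. The derivation of (2.4) at $+\infty$ remains valid, so the residual energy is still defined.

**Theorem 4.** *The infimum of the residual energy over these sweeps is $0$ for $k\le1$ and $z_h^2$ for $k\ge1$. For $k\ge1$, every such sweep satisfies $\theta(t)<2\theta_h$ at all times.*

*Proof.* Let $k\ge1$ and $c=\cos4\theta_h<z_h$. If $z$ never reaches $z_h$, the bound is immediate. Otherwise, at the first such instant we have $x\ge-s_h$ and, by (5.3), $g\ge g_h$.

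These cannot both be equalities. If they were, then $K=g$ at that instant, so $(1-z)\dot g$ would have vanished since $t=0$. The detuning would have been constant, and an autonomous trajectory would have reached a stationary state in finite time.

It follows that

$$K-cg=x+ks_h^2+g(z_h-c)>K_u(g_h)-cg_h=\sqrt{1-c^2}+k(1-c^2).$$

The last equality comes from (3.5). Lemma 2 gives $\theta<2\theta_h$, that is, $|a|^2>z_h^2$.

To approach this bound, hold $g$ slightly above $g_h$. The LPT is then a single closed orbit just above the saddle level, and it passes close to (3.5). At that moment start a fast linear ramp. By (2.5), the ramp changes $z$ arbitrarily little.

For $k<1$, hold $g=0$ instead. Then $K=0$ gives $2\dot\theta=(1-k^2s^2)^{1/2}$, and $S$ is reached in finite time. This is the known complete exchange in the symmetric dimer [4, 13]. A fast ramp again finishes the argument. ∎

## VI. CONCLUSIONS

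Three values of the nonlinearity limit three kinds of transfer. Adiabatic following works up to the known value $k=1/2$. Linear sweeps with suitably chosen rate and starting point give complete transfer exactly when $k<4/(3\sqrt3)$. General nondecreasing sweeps come arbitrarily close to complete transfer exactly when $k\le1$. Beyond the last two thresholds, Theorems 2–4 give sharp bounds in closed form.

These results concern the envelope equations (2.1), with $k\ge0$ and increasing detuning. Complete transfer requires tuning both sweep parameters, and we have not estimated the tolerances. We have not proved that $R_h$ is also the infimum over finite rates. Nor have we proved the inequality $\Gamma\ge\cos^32\theta_T$ indicated by the numerical results of [6]; Theorem 2 gives the smaller constant $\cos^23\theta_T$.

## APPENDIX

### 1. The incoming solution

Take solutions equal to $N$ at $g_j\to-\infty$. By (2.4), they satisfy $1-z\le4(1+k)/|g|$ for $g_j\le g<0$. A subsequence converges to an incoming solution. By (2.4) again, every incoming solution has $s=O(|g|^{-1/2})$.

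Near $N$, put $\zeta=x+iy$, so that $z=(1-|\zeta|^2)^{1/2}$. Equations (2.2) become

$$g\zeta=z+2kz\zeta+i\lambda\,d\zeta/dg .$$

This determines recursively a formal series $\zeta=g^{-1}+\dots$ in powers of $1/g$. Truncation gives a curve $\mathbf r_n$ on the sphere that has $s_n=O(1/|g|)$ and satisfies (2.2) up to $O(|g|^{-n})$.

Write (2.2) as $\dot{\mathbf r}=\mathbf r\times(1,0,\Omega)$, and put $\Delta=|\mathbf r-\mathbf r_n|$. A common rotation does not change $\Delta$, and $|z-z_n|\le(s+s_n)\Delta$ near $N$. Hence

$$\dot\Delta\le2ks_n|z-z_n|+C|g|^{-n}\le C|g|^{-3/2}\Delta+C|g|^{-n}.$$

Gronwall's inequality from $-\infty$ gives $\Delta=O(|g|^{1-n})$. The same estimate for two exact solutions proves uniqueness. Continuity in $\lambda$ follows from uniqueness, compactness and the uniformity of (2.4).

By the equations, the derivatives also have asymptotic series, so the series may be differentiated term by term. Using $y=-\lambda\,dz/dg$, we obtain

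$$x\sim\frac1g,\qquad s\sim\frac1{|g|},\qquad y\sim\lambda s^3,\qquad s+x=\frac{y^2}{s-x}\sim\tfrac12\lambda^2s^5. \tag{A.1}$$

### 2. Proof of Lemma 1

We construct a decreasing energy function, in the spirit of Sonin's method for linear equations [14]. Work in the region $x<0$, $y>0$, $z>z_T$. There $\ln s$ increases at the rate $zy/s^2$, and a prime will denote $d/d\ln s$.

The lag is measured by $p=g-f(z)$. Introduce also

$$m=1-2ks^3,\qquad \nu=\frac1m-1,\qquad q=\frac{sz}m,$$

$$v=\frac{\lambda s^3}{my},\qquad w=\frac s{s-x},\qquad \eta=\frac{s^2p}{z(s+x)} .$$

In this region $m,\nu,q,v>0$ and $1/2<w<1$.

Equations (2.2) give $d(s+x)/dt=py$ and $\dot p=\lambda-my/s^3$. Together with $(s+x)/s=2-1/w$ and $y^2=s(s+x)/w$, these yield

$$[\ln(s+x)]'=\eta,\qquad w'=w(2w-1)(\eta-1),\qquad(\ln y)'=w+(1-w)\eta, \tag{A.2}$$

$$\nu'=3\nu(1+\nu),\qquad (\ln m)'=-3\nu,\qquad(\ln q)'=1-s^2/z^2+3\nu. \tag{A.3}$$

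The variables $p$ and $v$ therefore satisfy

$$qp'=v-1,\qquad q(\ln v)'=\alpha-\beta p, \tag{A.4}$$

where

$$\alpha=q(3+3\nu-w)>0,\qquad \beta=\frac{s^2w(1-w)}{m(2w-1)}>0,\qquad \beta p=q(1-w)\eta .$$

Define

$$L=v-1-\ln v+\tfrac12\beta p^2-\alpha p. \tag{A.5}$$

Since $v-1-\ln v\ge0$, the inequality $L<0$ forces $p>0$. By (A.4),

$$L'=\tfrac12\beta'p^2-\alpha'p .$$

Put $\kappa=w^2+(1-w)^2\in(1/2,1)$ and $j=\eta-1$. From (A.2) and (A.3),

$$p\beta'=q\eta\,[(1-w)(2+3\nu)-\kappa j],$$

$$\alpha'=q\,[(1-s^2/z^2+3\nu)(3+3\nu-w)+9\nu(1+\nu)-w(2w-1)j].$$

Using $(1-w)+w(2w-1)=\kappa$, we find $L'=qpT$, where

$$\begin{aligned}T={}&-\tfrac12\kappa j^2+\big[\tfrac12\kappa+\tfrac32\nu(1-w)\big]j+(1-w)(1+\tfrac32\nu)\\&-(1-s^2/z^2+3\nu)(3+3\nu-w)-9\nu(1+\nu).\end{aligned}$$

The maximum over $j$ of the first two terms is

$$\frac\kappa8+\frac34\nu(1-w)+\frac{9\nu^2(1-w)^2}{8\kappa}\le\frac18+\frac38\nu+\frac9{16}\nu^2 .$$

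The third term is at most $\tfrac12+\tfrac34\nu$.

Since $k>1/2$, we have $m\le1-s^3\le\tfrac32z^2$. This gives $s^2/z^2\le\tfrac12+\tfrac32\nu$, so the product in the fourth term is at least $\tfrac12\cdot2=1$. Adding these estimates,

$$T\le-\tfrac38-\tfrac{63}8\nu-\tfrac{135}{16}\nu^2<0. \tag{A.6}$$

Thus $L$ decreases wherever it is negative, whatever the value of $\lambda$.

It remains to check that $L$ is negative initially and that the solution stays in the region. As $g\to-\infty$, (A.1) gives

$$w\to\tfrac12,\qquad\eta\to5,\qquad p\sim\tfrac52\lambda^2s^3,\qquad v-1=qp'=O(s^4).$$

Hence $L=O(s^8)-[\tfrac54+o(1)]\,qp$. This is negative, because $qp\sim\tfrac52\lambda^2s^4$.

Let $(-\infty,g_1)$, with $g_1\le g^*$, be the maximal interval on which $x<0$, $y>0$, $z>z_T$ and $L<0$. On this interval:

- We have $p>0$. Since $f$ decreases for $z>z_T$, this means $z>z_1(g)$.
- The function $L$ decreases, by (A.6).
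- The coordinate $y$ increases, by (A.2) and $\eta>0$.
- The coordinate $x$ decreases, because $\Omega<g^*-2kz_T=-z_T/s_T<0$.

If $g_1<g^*$, all four defining inequalities would remain strict at $g_1$, contradicting maximality. So $g_1=g^*$.

At $g^*$ we still have $y>0$ and $z\ge z_T$. By (2.8), $V_{g^*}$ increases for $z\ge z_T$. Therefore

$$K>V_{g^*}(z)\ge V_{g^*}(z_T)=K_T .\qquad\blacksquare$$
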